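\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{theointro}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\D{\mathcal D}
\def\L{\mathcal L}
\def\B{\mathcal B}
\def\CC{\mathcal C}
\def\dL{d_{\mathrm{Lip}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\var}{var}

\title{Train tracks and strongly contracting axes for all fully irreducible automorphisms of generalized Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

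\begin{abstract}
The outer automorphism group of a generalized Baumslag--Solitar group acts on a deformation space of trees equipped with the Lipschitz metric. Leaving aside the groups given by a graph with at most one edge, we prove that every fully irreducible automorphism has a train track representative, and that an automorphism has a strongly contracting axis if and only if it is fully irreducible. This removes the hypotheses on the Betti number, on atoroidality and on the existence of train tracks from a theorem of Papin.
\end{abstract}

\section*{Introduction}

A generalized Baumslag--Solitar (GBS) group is the fundamental group $G$ of a finite graph of infinite cyclic groups. When $G$ is not solvable, its minimal actions on metric simplicial trees with infinite cyclic stabilizers, taken up to equivariant homothety, form the \emph{cyclic deformation space} $\D$. The group $\Out(G)$ acts on $\D$ by precomposition and preserves the asymmetric Lipschitz pseudo-metric $\dL$. For $G=F_n\times\Z$ the space $\D$ is Outer space.

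The role of free factors is played by \emph{cyclic factors}, the non-cyclic subgroups carried by a subgraph of some graph of cyclic groups for $G$. An outer automorphism is \emph{fully irreducible} if none of its positive powers preserves the conjugacy class of a proper cyclic factor. Fully irreducible automorphisms of free groups have train track representatives \cite{BH}, and therefore axes. Algom-Kfir \cite{AK} showed that these axes are \emph{strongly contracting}: the outward balls
\[
 B_\rightarrow(Y,s)=\{X : \dL(Y,X)<s\}
\]
which miss the axis have closest point projections of uniformly bounded diameter.

Papin \cite{Pcontr} extended this theorem to a fully irreducible automorphism $\phi$ of a GBS group under three assumptions. The graph of groups must have first Betti number at least $3$. The automorphism must be pseudo-atoroidal, meaning that no loxodromic element keeps a bounded translation length under iteration. Finally, $\phi$ and $\phi^{-1}$ must have train track representatives.

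We show that all three assumptions can be dropped. Call $G$ \emph{small} if it is given by a graph of infinite cyclic groups with at most one edge.

\begin{theointro}\label{th:tt}
Let $G$ be a GBS group which is not small. Every fully irreducible $\phi\in\Out(G)$ has a train track representative with primitive transition matrix and stretch factor $\lambda>1$.
\end{theointro}

\begin{theointro}\label{th:main}
Let $G$ be a GBS group which is not small. For $\phi\in\Out(G)$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
 \item $\phi$ is fully irreducible;
 \item $\phi$ has an axis in $\D$, and all its axes are strongly contracting;
 \item $\phi$ has a strongly contracting axis in $\D$.
\end{enumerate}
\end{theointro}

Nothing is lost by excluding small groups. By results of Bouette \cite{Bou} and Levitt \cite{Lev}, recalled in \cite[\S1]{Pdet}, a non-solvable small group has no fully irreducible outer automorphism of infinite order. Our proof of (iii)$\Rightarrow$(i) applies to these groups too. So for every non-solvable GBS group, the automorphisms with a strongly contracting axis are exactly the fully irreducible ones of infinite order.

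Theorem \ref{th:tt} answers a question left open in \cite{Pwh,Pdet,Pcontr}. Train tracks had been obtained in the following situations.
\begin{itemize}
 \item Meinert \cite{Mei} treated the groups without non-trivial integer modulus, for which $\D$ is finite-dimensional \cite{For06}.
 \item Lyman \cite{Lym} constructed relative train tracks when a retract of $\D$ has finitely many orbits of cells, or when no iterate of the automorphism maps a generalized edge group properly into a conjugate of itself.
 \item Bouette \cite{Bou} treated $\BS(p,pn)$, in a different deformation space.
\end{itemize}

The obstacle, pointed out in \cite{Lym}, is that a vertex of valence $2$ of the quotient graph cannot be erased when one of its labels exceeds $1$. The number of edges might thus grow indefinitely during the Bestvina--Handel algorithm. We run the algorithm with another transition matrix, which counts preimages in the tree instead of in the quotient. We then deduce from full irreducibility that a bound on its spectral radius gives a bound on the number of edges. Weighting a transition matrix by a cohomology class of the mapping torus is a known device, see for instance \cite{DKL}. Here the class is the modulus.

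As in \cite{AK,Pcontr}, we locate the projection of a tree by finding where its short elements begin to have long legal segments. The use of long monotone segments in unfoldings of a train track comes from \cite[\S3.2]{Pcontr}. However, we attach the projection to one-edge splittings rather than to candidates, and this removes the condition on the Betti number. We need neither the unstable lamination nor any prior bound on concatenations of Nielsen paths.

We do not discuss train tracks for automorphisms which are not fully irreducible. Nor do we address the question, raised in \cite{Pcontr}, of the projections of axes on one another.

\bigskip

Section \ref{sec:gen} fixes the notation, and Section \ref{sec:factors} gives a uniform version of full irreducibility. Theorem \ref{th:tt} is proved in Section \ref{sec:tt}. Section \ref{sec:legal} studies the legal segments of lines which are almost carried by a splitting. We construct the projection in Section \ref{sec:proj} and prove Theorem \ref{th:main} in Section \ref{sec:contr}.

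\section{Generalities}\label{sec:gen}

From now on $G$ is a GBS group which is not small, and $\Phi\in\Aut(G)$ denotes an automorphism in the outer class $\phi$.

\subsection{Trees, cyclic factors and splittings}

By a \emph{tree} we mean a simplicial tree with a minimal action of $G$, without inversions and with infinite cyclic vertex and edge stabilizers. Edges may be subdivided. The \emph{label} of an edge $e$ at an endpoint $v$ is $[G_v:G_e]$. We write $\|g\|_X$ for translation length.

We use the following standard facts \cite{For02,GL}. Trees are locally finite and cocompact, and a cocompact action is minimal exactly when no vertex has valence $1$. All trees have the same elliptic subgroups, and the non-trivial ones are pairwise commensurable. For any trees $X,Y$ and any $\Phi$ there is a $\Phi$-equivariant map $X\to Y$. Unless stated otherwise, maps send vertices to vertices and edges to edge paths, which may be trivial or may backtrack. The $\Phi$-equivariant maps $X\to Y$ are surjective quasi-isometries, at bounded distance from each other. We may therefore identify the sets of ends of all trees, as well as their sets of lines, and $\Aut(G)$ acts on these sets.

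A \emph{forest} in $X$ is a $G$-invariant subcomplex. The stabilizer $B$ of a component acts cocompactly on it. If the component is finite, $B$ is elliptic, so collapsing a forest with finite components gives a tree. If the component is infinite, the lines it contains cover the minimal $B$-invariant subtree $X_B$. In this case $B$ is a cyclic factor, and it is proper if the forest is. An end is \emph{carried} by $B$ if it is an end of the minimal $B$-invariant subtree of some, hence any, tree.

For an edge $e$ of $X$, the \emph{splitting} $S(X,e)$ is obtained by collapsing all edges outside $Ge$ and giving length $1$ to the others. An end is \emph{carried} by a splitting if it is carried by one of its non-elliptic vertex stabilizers. For $S(X,e)$, this means that a ray of $X$ converging to that end crosses finitely many translates of $e$. We put $\phi S=S\cdot\phi^{-1}$, so that $\|\Phi(g)\|_{\phi S}=\|g\|_S$.

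\begin{lem}\label{lem:short}
For each edge $e$ of a tree $X$, there is a loxodromic $g$ with $\|g\|_{S(X,e)}=0$ and $\|g\|_{S(X,e')}\le2$ for all edges $e'$. In particular every splitting has a non-elliptic vertex stabilizer.
\end{lem}
\begin{proof}
Since $G$ is not small, the complement of the open edges of $Ge$ has an infinite component, so it contains a line. On this line take two equally oriented translates $e_0,ge_0$ of an edge, as close to each other as possible. Then $g$ is as required.
\end{proof}

\subsection{Heights and ramps}

Fix a non-trivial elliptic subgroup $K_0$. The \emph{height} of a non-trivial elliptic subgroup $K$ is
\[
 h(K)=\log[K:K\cap K_0]-\log[K_0:K\cap K_0].
\]
If $K'\subset K$ then $h(K)-h(K')=\log[K:K']$. Hence $c(\Phi)=h(\Phi K)-h(K)$ does not depend on $K$, and $c:\Aut(G)\to\R$ is a homomorphism. For a vertex or an edge $x$ we write $h(x)=h(G_x)$.

\begin{lem}\label{lem:peak}
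There is $C_0$, depending only on $G$, such that every vertex $v$ of every tree has an adjacent edge $e$ with $h(e)\ge h(v)-C_0$.
\end{lem}
\begin{proof}
Fix a tree $X^*$, and $s$ such that for each vertex $p$ of $X^*$ the elements moving $p$ by at most $s$ generate $G$. Let $v$ be a vertex of $X$, let $u:X^*\to X$ be equivariant, and let $p\in X^*$ be a vertex fixed by $G_v$. The subgroup $K\subset G_v$ fixing the $s$-ball around $p$ pointwise has bounded index. It fixes $gu(p)$ whenever $d(p,gp)\le s$. These points are not all equal to $v$, since $G$ does not fix $v$. So $K$ fixes an edge at $v$.
\end{proof}

A \emph{ramp} is a path $e_1\dots e_m$ of distinct edges of $X/G$ such that, for $i<m$, the terminal vertex $v_i$ of $e_i$ has valence $2$ and $e_{i+1}$ has label $1$ at $v_i$. Along a lift we have
\[
 G_{e_1}\subset G_{v_1}=G_{e_2}\subset G_{v_2}=\dots=G_{e_m}.
\]
We call $e_1$ the \emph{bottom} edge and $e_m$ the \emph{top} edge. Exactly one edge goes up from each lift of $v_i$, so all lifts of a ramp are in one orbit. For the same reason:
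\begin{itemize}
 \item[(R)] a geodesic going down a ramp cannot turn back up before reaching the bottom. In particular a line which crosses a lift of $e_j$ contains a lift of $e_1\dots e_j$.
\end{itemize}

Ramps are the monotone segments of \cite[\S3.2]{Pcontr}, and the next lemma is essentially proved there.

\begin{lem}\label{lem:ramps}
There is $r$, depending only on $G$, such that every quotient $X/G$ is a union of at most $r$ ramps with disjoint interiors. Moreover $X/G$ is not a single ramp.
\end{lem}
\begin{proof}
Call \emph{summit} a vertex of valence $1$, or an arc (possibly a point) made of vertices of valence $2$, with inner labels $1$, at which both outgoing edges have label $>1$. The stabilizer of a lift of a summit fixes nothing else, so it is a maximal elliptic subgroup, and distinct summits give non-conjugate subgroups. Maximal elliptic subgroups are vertex stabilizers in any fixed tree, so the number of summits is bounded.

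The first Betti number of $X/G$ is the rank of the quotient of $G$ by the subgroup generated by its elliptic elements. Hence the number of vertices of valence at least $3$ is also bounded. Cut $X/G$ at these vertices and at one vertex of each summit, or at an arbitrary vertex if there are none. This gives a bounded number of arcs. Along each of them no rise in height is followed by a fall, so each is a union of at most two ramps.

If $X/G$ were a ramp, then by (R) every line would cross its bottom edge, contradicting Lemma \ref{lem:short}.
\end{proof}

\subsection{The Lipschitz metric and axes}

We normalize the points of $\D$ to have covolume $1$. Then $\dL(X,Y)$ is the logarithm of the least Lipschitz constant of an equivariant map $X\to Y$, not required to preserve vertices. Meinert \cite{Mei} proved that any two points are joined by a geodesic, and that
\[
 \dL(X,Y)=\log\sup_{g\text{ loxodromic}}\frac{\|g\|_Y}{\|g\|_X}.
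\]
Here a path $\gamma$ is a geodesic if $\dL(\gamma(s),\gamma(u))=\dL(\gamma(s),\gamma(t))+\dL(\gamma(t),\gamma(u))$ whenever $s\le t\le u$.

\begin{defi}
An \emph{axis} of $\phi$ is the image of a geodesic $\gamma:\R\to\D$ such that $\gamma(t+1)=\gamma(t)\cdot\phi$ and $\dL(\gamma(0),\gamma(1))>0$. For a non-empty subset $\L\subset\D$ put
\[
 \pi_\L(X)=\{Z\in\L : \dL(X,Z)\le \dL(X,\L)+1\}.
\]
We say that $\L$ is \emph{strongly contracting} if the sets $\pi_\L(B_\rightarrow(Y,s))$, for $B_\rightarrow(Y,s)$ disjoint from $\L$, have uniformly bounded diameter.
\end{defi}

The set $\pi_\L(X)$ contains all closest points, so this property implies the contraction property of \cite{Pcontr} for every closest point projection.

\section{Cyclic factors under iteration}\label{sec:factors}

\begin{prop}\label{prop:chain}
There is $N$, depending only on $G$, with the following property. If $\phi$ is fully irreducible, $S$ is a splitting and $\xi$ is an end, then one of $\xi,\Phi\xi,\dots,\Phi^N\xi$ is not carried by $S$.
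\end{prop}

In a free group this follows from the bound on the length of chains of free factor systems, compare \cite{BFH00,Bes}. A GBS group may have arbitrarily long chains of cyclic factors \cite{Pwh}. They come from shortening a ramp one edge at a time, and we have to understand these steps.

A \emph{factor system} $\B$ is the set of stabilizers of the infinite components of a forest in a tree $X$. We say that $\B$ is \emph{visible} in $X$, and we write $X_\B$ for the union of the disjoint subtrees $X_B$, $B\in\B$. Distinct members of $\B$ have elliptic intersection. We denote by $\B\wedge\CC$ the set of non-elliptic groups $B\cap C$ with $B\in\B$ and $C\in\CC$.

\begin{lem}\label{lem:meet}
Let $\CC_0,\dots,\CC_n$ be factor systems. Then the $\CC_0\wedge\dots\wedge\CC_k$, for $k\le n$, are factor systems visible in a common tree. An end carried by a member of each $\CC_i$ is carried by a member of $\CC_0\wedge\dots\wedge\CC_n$.
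\end{lem}
\begin{proof}
Let $\B$ be visible in $X$ and $\CC$ in $Y$. For $B\in\B$, the components of $Y_B\cap Y_\CC$ are the non-empty sets $Y_B\cap Y_C$ with $C\in\CC$. The stabilizer in $B$ of such a component is $B\cap C$, and the component is infinite exactly when $B\cap C$ is not elliptic. An end carried by $B$ and $C$ is an end of $Y_B\cap Y_C$.

Equivariantly replace each $X_B\subset X$ by $Y_B$, attach each adjacent edge to a vertex fixed by its stabilizer, and pass to the minimal subtree. In the new tree $\B\wedge\CC$ is visible, and so is every system defined by a forest of $X$ containing $X_\B$. The lemma follows by induction.
\end{proof}

A \emph{pair} of $\B$ is $x=(B,K)$, where $B\in\B$ and $K$ is a maximal elliptic subgroup of $B$. Let $x^\circ$ be the subgroup generated by the intersections of $K$ with the other maximal elliptic subgroups of $B$. If there are no others, put $x^\circ=K$. Let $\iota(x)=[K:x^\circ]$, which is finite by commensurability. Inclusion of pairs is understood coordinatewise.

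\begin{defi}
We write $\CC\preceq\B$ if the following hold.
\begin{enumerate}[label=(\alph*)]
 \item Each pair $x=(C,K)$ of $\CC$ lies in a pair $x^+=(B,K^+)$ of $\B$ such that $(x^+)^\circ=x^\circ$, and either $K^+=K$ or $K\ne x^\circ$.
 \item The map $x\mapsto x^+$ induces a bijection on conjugacy classes.
 \item If $K^+=K$ for all $x$, then $\CC=\B$.
\end{enumerate}
\end{defi}

Property (a) is transitive. It implies that $x^+$ is the only pair of $\B$ containing $x$. Indeed $C$ determines $B$, and if $K$ lay in a second maximal elliptic subgroup of $B$ we would have both $K\neq K^+$ and $K\subset(x^+)^\circ=x^\circ$.

\begin{lem}\label{lem:prune}
A factor system has at most $3r$ conjugacy classes of pairs. If $\B_0,\B_1,\dots$ are visible in a tree $X$ and the forests $X_{\B_k}$ decrease, then $\B_{k+1}\preceq\B_k$ for all but at most $2r$ values of $k$.
\end{lem}
\begin{proof}
Cut $X/G$ into at most $r$ ramps. By (R), the edges of a ramp $e_1\dots e_m$ which lie in $X_\B/G$ form an initial part $e_1\dots e_j$. Each pair is $(B,G_v)$ for some vertex $v\in X_B$. Stabilizers increase along ramps, so we can choose $v$ over an endpoint of a ramp or over one of the vertices $v_j$. This proves the first claim.

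On each ramp the integer $j$ associated to $\B_k$ is non-increasing in $k$. Discard the at most $2r$ steps at which it leaves the value $m$ or reaches the value $0$ on some ramp. Consider a remaining step, and put $\B=\B_k$ and $\CC=\B_{k+1}$. On each ramp where the two forests differ, their respective integers $j,j'$ satisfy $0<j'<j<m$. Call \emph{tips} the lifts of these vertices $v_{j'}$. For a tip $v$, let $v^+$ be the lift of $v_j$ above it.

The forest $X_\B$ is obtained from $X_\CC$ by adding the arcs $[v,v^+]$. The arcs ending at a given $v^+$ form a finite subtree. Its vertex stabilizers lie in $G_{v^+}$, and $G_{v^+}$ permutes its tips transitively. As the forests are unions of lines, the labels of $e_{j'}$ at $v_{j'}$ and of $e_j$ at $v_j$ exceed $1$. So if $v\in X_C\subset X_B$, then $G_v$ fixes only $v$ in $X_C$, and $G_{v^+}$ fixes only $v^+$ in $X_B$. These groups are thus maximal elliptic in $C$ and $B$ respectively, and $G_v\ne G_{v^+}$.

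Let $x=(C,K)$ be a pair, with $C\subset B\in\B$. If $K=G_v$ for a tip $v\in X_C$, put $K^+=G_{v^+}$. Otherwise $K$ fixes no tip of $X_C$, so its fixed set in $X_B$ lies in $X_C$. It is then maximal elliptic in $B$, and we put $K^+=K$. Properties (b) and (c) follow from this description.

It remains to check (a). If $X_C$ has no tip then $B=C$, so assume it has one. Then $C$ has several maximal elliptic subgroups, namely the stabilizers of the different tips. Let $K'\ne K$ be maximal elliptic in $C$. The path in $X_B$ between the fixed sets of $K^+$ and $K'^+$ meets the fixed sets of $K$ and $K'$ in $X_C$. Thus $K^+\cap K'^+=K\cap K'$, and $x^\circ\subset(x^+)^\circ$.

Conversely let $K''\ne K^+$ be maximal elliptic in $B$. Conjugating $K''$ by an element of $K^+$ does not change $K^+\cap K''$. So we may assume that the path from the fixed set of $K^+$ to that of $K''$ contains a point of $X_C$ fixed by $K$. After this point it either ends in $X_C$ or leaves $X_C$ through a tip. In both cases it contains a point of $X_C$ whose stabilizer is a maximal elliptic subgroup $K'\ne K$ of $C$. Hence $K^+\cap K''\subset K\cap K'$, and $(x^+)^\circ=x^\circ$.

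Finally, if $K=G_v$ for a tip $v$, each $K\cap K'$ fixes an edge of $X_C$ at $v$. These edges all have the same stabilizer, a proper subgroup of $K$, so $x^\circ\ne K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
Let $N=(4r+1)(3r+4)$ and suppose that $S$ carries $\xi,\dots,\Phi^N\xi$. Let $\B$ be the system of non-elliptic vertex stabilizers of $S$, and put
\[
 \B_k=\B\wedge\phi^{-1}\B\wedge\dots\wedge\phi^{-k}\B .
\]
By Lemma \ref{lem:meet}, $\B_k$ is a non-empty system of proper cyclic factors for $k\le N$. Apply Lemmas \ref{lem:meet} and \ref{lem:prune} to the sequence $\B_k$ and to the sequence $\phi^k\B_k=\B\wedge\phi\B\wedge\dots\wedge\phi^k\B$. We find an interval $I$ of $3r+3$ consecutive integers $k<N$ for which
\[
 \B_{k+1}\preceq\B_k\quad\text{and}\quad\phi\B_{k+1}\preceq\B_k .
\]
For $k\in I$ and a pair $x$ of $\B_{k+1}$, let $\alpha x$ and $\beta x$ be the pairs of $\B_k$ containing $x$ and $\Phi(x)$ respectively. Write $K_x$ for the second coordinate of $x$.

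Suppose $k,k+1\in I$ and let $x$ be a pair of $\B_{k+2}$. Both $\alpha\beta x$ and $\beta\alpha x$ contain $\Phi(x)$. They are equal, by the uniqueness which follows from (a) for $\phi\B_{k+2}$ and $\B_k$. Since $\B_{k+2}=\B_{k+1}\wedge\phi^{-1}\B_{k+1}$ and $K_x$ is maximal, we have
\[
 \Phi(K_x)=\Phi(K_{\alpha x})\cap K_{\beta x}.
\]
The two groups on the right lie in the cyclic group $K_{\alpha\beta x}$. They contain $\Phi(x^\circ)$ with indices $\iota(\alpha x)$ and $\iota(\beta x)$. Therefore
\[
 \iota(x)=\gcd(\iota(\alpha x),\iota(\beta x)).
\]

Use $\alpha$ to identify the sets of conjugacy classes of pairs at all these levels. Then $\beta$ becomes one and the same permutation of a set with at most $3r$ elements. After $3r$ applications of the formula, $\iota$ is constant on its cycles. At the next step we have $\iota(x)=\iota(\alpha x)=\iota(\beta x)$ for all $x$. By (c), this gives $\B_{k+1}=\B_k=\phi\B_{k+1}$ for some $k\in I$. So $\phi$ permutes the finitely many conjugacy classes in $\B_k$, contradicting full irreducibility.
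\end{proof}

Since $N$ does not depend on $\phi$, we can apply the proposition to all powers of $\phi$ at once.

\begin{cor}\label{cor:vdw}
For each $q$ there is $Q(q)$, depending only on $q$ and $G$, with the following property. Let $\phi$ be fully irreducible, let $\xi_1,\dots,\xi_q$ be ends and let $S_1,\dots,S_q$ be splittings. There is $k\in\{1,\dots,Q(q)\}$ such that $\Phi^k\xi_a$ is not carried by $S_a$ for any $a$.
\end{cor}
\begin{proof}
Otherwise colour each $k$ by an index $a$ such that $S_a$ carries $\Phi^k\xi_a$. By van der Waerden's theorem \cite{vdW}, if $Q(q)$ is large enough in terms of $q$ and $N$, there is a monochromatic arithmetic progression with $N+1$ terms. If $p$ is its common difference, this contradicts Proposition \ref{prop:chain} for $\phi^p$.
\end{proof}

\section{Existence of train track representatives}\label{sec:tt}

In this section $\phi$ is fully irreducible. A \emph{representative} is a $\Phi$-equivariant map $f:X\to X$ which sends edges to non-backtracking edge paths. It is a \emph{train track} if all its iterates are injective on edges.

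\subsection{The weighted transition matrix}

Let $u:X\to Y$ be a map which is equivariant with respect to an automorphism $\Psi$, and let $x,y$ be orbits of edges of $X,Y$. We define $M(u)_{yx}$ as the number of points, in all edges of the orbit $x$, which are sent to the midpoint of one given edge of the orbit $y$. Thus a passage of $u(e)$ through $e'$ is counted with the weight $[G_{e'}:\Psi(G_e)]$, where the usual transition matrix counts it once.

We have $M(v\circ u)=M(v)M(u)$, and tightening the images of edges can only decrease the entries. The \emph{degree} of $u$ is the largest row sum of $M(u)$. For a representative $f$, let $\mu(f)$ be the spectral radius of $M(f)$, and call $f$ \emph{irreducible} if $M(f)$ is. A vertex is \emph{redundant} if its image in the quotient has valence $2$ and both labels equal to $1$.

\begin{lem}\label{lem:reduce}
For each representative $f$ there is an irreducible representative $f'$, on a tree without redundant vertices, with $\mu(f')\le\mu(f)$.
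\end{lem}
\begin{proof}
We use two moves of \cite{BH}, each of which reduces the number of orbits of edges.

If $M(f)$ is reducible, $f$ preserves a proper forest containing an edge. By Proposition \ref{prop:chain} its components are finite. Collapse it and tighten. The new matrix is dominated by a principal submatrix of $M(f)$.

Suppose now that $M(f)$ is irreducible, and let $\nu>0$ satisfy $M(f)\nu=\mu(f)\nu$. Let $e_1,e_2$ be the edges at a redundant vertex, with $\nu(e_1)\le\nu(e_2)$. They are in distinct orbits since $G$ is not small. Let $u:X\to X'$ collapse the orbit of $e_2$, and let $v:X'\to X$ stretch $e_1$ over $e_1e_2$. Let $\nu'$ be the restriction of $\nu$ to the edges of $X'$. Since $G_{e_1}=G_{e_2}$, we have $M(v)\nu'\le\nu$, and so $M(u\circ f\circ v)\nu'\le\mu(f)\nu'$. Hence the tightening $f'$ of $u\circ f\circ v$ satisfies $\mu(f')\le\mu(f)$.
\end{proof}

\subsection{Bounding the number of edges}

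For a vertex $v$ of a tree $X$, let $I_v\subset\R$ be the smallest interval containing the heights of the edges at $v$. Its length $|I_v|$ only depends on the orbit of $v$. Put
\[
 \var(X)=\sum_{v\in X/G}|I_v|.
\]
The interior vertices of a ramp contribute $h(e_m)-h(e_1)$ to this sum, with heights measured along a lift.

\begin{lem}\label{lem:var}
\begin{enumerate}[label=(\roman*)]
 \item If $X$ has no redundant vertex, it has at most $r+\var(X)/\log2$ orbits of edges.
 \item If $X'$ is obtained from $X$ by collapsing a forest with finite components, then $\var(X)\le5r(\var(X')+C_0)$.
\end{enumerate}
\end{lem}
\begin{proof}
Each interior vertex of a ramp which is not redundant contributes at least $\log2$, which gives (i).

For (ii), put $W=\var(X')+C_0$. Let $z$ be a vertex of $X'$ and let $Z$ be its preimage. The group $G_z$ fixes a vertex $p\in Z$. Each edge $e\subset Z$ lies between $p$ and an edge $e'$ leaving $Z$, so $G_{e'}\subset G_e\subset G_z$. By Lemma \ref{lem:peak}, the heights of all edges meeting $Z$ lie in an interval of length at most $W$.

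Each of the at most $2r$ endpoints of ramps of $X/G$ therefore contributes at most $W$. The interior of a ramp contributes at most $3W$. Indeed the height increases by at most $W$ before its first uncollapsed edge, by at most $W$ after its last one, and by at most $\var(X')$ in between.
\end{proof}

The next lemma is the main point. A map of bounded degree preserves heights up to a translation and a bounded error, whereas the iterates of $\phi$ must cover each point more than once. Put $Q=Q(3r)$.

\begin{lem}\label{lem:gain}
For each $D$ there is $C$, depending only on $D$ and $G$, with the following property. Suppose that for $k=1,\dots,Q$ there is a $\Phi^k$-equivariant map $u_k:X\to Y$ of degree at most $D$. Then
\[
 \var(X)\ge(1+1/Q)\var(Y)-C .
\]
\end{lem}
\begin{proof}
Let $\hat Y$ be the tree obtained from $Y$ by replacing each vertex $v$ by a copy of $I_v$, fixed pointwise by $G_v$, and attaching each edge $e$ at the point $h(e)$. We give these \emph{vertical} segments their natural length, and the old edges length $0$. Then $\hat Y/G$ has total length $\var(Y)$.

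Define $\hat X$ in the same way, and cut $X/G$ into at most $r$ ramps. Let $\check X$ be the tree obtained from $\hat X$ by collapsing everything inside each ramp except its bottom edge. It contains the segments $I_a$, for $a$ over an endpoint of a ramp. In addition, each lift $e_1\dots e_m$ of a ramp, from $a$ to $a'$, gives one edge joining $h(e_1)\in I_a$ to $h(e_m)\in I_{a'}$. So $\check X$ has at most $3r$ orbits of edges.

Fix $k$ and let $c=c(\Phi^k)$. Define $w_k:\check X\to\hat Y$ by sending $t\in I_a$ to the point of $I_{u_k(a)}$ closest to $t+c$, and the other edges to geodesics. This map need not preserve vertices. It is $\Phi^k$-equivariant, and it does not increase the length of $I_a$. We claim that the image of the edge associated to $e_1\dots e_m$ has length at most $h(e_m)-h(e_1)+C'$, where $C'$ only depends on $D$ and $r$.

Let $y_1,\dots,y_n$ be the edges of $[u_k(a),u_k(a')]$. The length in question is at most the total variation of the sequence
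\begin{equation}\label{eq:seq}
 h(e_1)+c,\ h(y_1),\ \dots,\ h(y_n),\ h(e_m)+c .
\end{equation}
Let $x_j$ be the first of the edges $e_1,\dots,e_m$ whose image covers $y_j$. The sequence $h(x_j)$ is non-decreasing, and
\[
 0\le h(y_j)-h(x_j)-c=\log[G_{y_j}:\Phi^k(G_{x_j})]\le\log D .
\]
So \eqref{eq:seq} is within $\log D$ of a non-decreasing sequence with the same first and last terms.

The interior of $e_1\dots e_m$ embeds in $X/G$, so the path $y_1\dots y_n$ crosses each orbit of edges at most $D$ times. Decompose $Y/G$ into at most $r$ ramps and cut the path at the vertices over their endpoints. By (R), every piece other than the first and the last crosses a bottom edge, so there are at most $rD+2$ pieces. Along each piece the height first rises and then falls. Thus \eqref{eq:seq} consists of a number of monotone runs which is bounded in terms of $r$ and $D$. On each run its variation exceeds that of the non-decreasing sequence by at most $\log D$. This proves the claim.

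For a vertical point $y\in\hat Y/G$, let $\deg_k(y)\ge1$ be the number of its preimages in $\check X/G$. Outside a finite set of points $y$, these preimages are finitely many and lie in the interiors of edges. Summing the lengths of the images of the edges, we get
\[
 \int\deg_k(y)\,dy\le\var(X)+rC'.
\]

Fix $y$ outside this finite set for all $k$, and let $S_y$ be the splitting defined by the edge containing $y$. For each edge $E$ of $\check X/G$, choose an end $\xi_E$ carried by $S(\check X,E)$. By Corollary \ref{cor:vdw}, there is $k\le Q$ such that $S_y$ carries none of the $\Phi^k\xi_E$. Then $\deg_k(y)\ge2$. For if the only preimage lay in $E$, a ray converging to $\xi_E$ and avoiding the lifts of $E$ would be sent to a path avoiding the lifts of $y$, and $S_y$ would carry $\Phi^k\xi_E$.

So $\sum_{k\le Q}\deg_k\ge Q+1$ almost everywhere. Integrating gives $(Q+1)\var(Y)\le Q(\var(X)+rC')$.
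\end{proof}

\begin{prop}\label{prop:bound}
Let $f:X\to X$ be an irreducible representative with $\mu(f)\le\mu_0$, where $X$ has no redundant vertex. The number of orbits of edges of $X$ is bounded in terms of $\mu_0$ and $G$.
\end{prop}
\begin{proof}
Let $\nu>0$ satisfy $M(f)\nu=\mu(f)\nu$ and $\min\nu=1$. Let $F(t)$ be the forest made of all vertices and of the edges with $\nu(e)>t$. Since $M(f)^k\nu\le\mu_0^k\nu$, we have
\[
 f^k\big(F(\mu_0^kt)\big)\subset F(t),
\]
and the midpoint of an edge outside $F(t)$ has at most $\mu_0^kt$ preimages under $f^k$.

Put $t_j=\mu_0^{N+jQ}$ for $j\ge0$. The images of $F(t_j)$ under $f^0,\dots,f^N$ lie in the proper forest $F(1)$. By Proposition \ref{prop:chain}, $F(t_j)$ has finite components. Let $X_j$ be the tree obtained by collapsing it. For $k\le Q$, the map $f^k$ induces a map $X_{j+1}\to X_j$ of degree at most $t_{j+1}$. Lemma \ref{lem:gain} and induction give
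\[
 \var(X_j)\ge(1+1/Q)^j\var(X_0)-C_j ,
\]
where $C_j$ depends only on $j$, $\mu_0$ and $G$.

On the other hand $X_j$ collapses to $X_0$, so $\var(X_j)\le5r(\var(X_0)+C_0)$. Choosing $j$ with $(1+1/Q)^j\ge10r$, we obtain a bound on $\var(X_0)$. Since $X$ also collapses to $X_0$, Lemma \ref{lem:var} bounds $\var(X)$ and then the number of orbits of edges.
\end{proof}

\subsection{Minimizing the spectral radius}

We can now conclude as in \cite{BH}.

\begin{proof}[Proof of Theorem \ref{th:tt}]
An irreducible non-negative integer matrix of size $m$ with spectral radius at most $\mu_0$ has entries at most $\mu_0^m$. By Lemma \ref{lem:reduce} and Proposition \ref{prop:bound}, the infimum of $\mu$ over all representatives is therefore attained by an irreducible one. Call such a representative \emph{optimal}. Redundant vertices are now allowed. Recall that decreasing an entry of an irreducible non-negative matrix strictly decreases its spectral radius. We make three observations about an optimal $f:X\to X$.

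First, suppose that $f=v\circ u$, where $u:X\to X'$ is $G$-equivariant and neither $u$ nor $v:X'\to X$ collapses an edge. Then $M(u\circ v)=M(u)M(v)$ is irreducible and has spectral radius $\mu(f)$. No tightening of $u\circ v$ is possible, so it is an optimal representative. In particular we may subdivide $X$ at the preimages of vertices.

Second, there are at least two gates at each vertex $z$: the images of the edges at $z$ do not all begin with the same edge. Otherwise $\Phi(G_z)$ would fix that edge, and moving $f(z)$ across it equivariantly would decrease $M(f)$.

Third, every edge is eventually cut when the subdivision is repeated. Otherwise, by irreducibility, $f$ would send edges to edges and permute their orbits. A power of $f$ would then preserve every forest which contains all the vertices, contradicting Lemma \ref{lem:short} and Proposition \ref{prop:chain}.

Suppose that an optimal representative is not a train track. After subdividing, some iterate $f^k$ fails to be locally injective at a redundant vertex $x$. Choose the optimal representative $f$, the redundant vertex $x$ and $k$ so that $k$ is minimal. By the second observation, $k\ge2$. The map $f^{k-1}$ sends the two directions at $x$ to distinct directions at $z=f^{k-1}(x)$, and $f$ identifies these. As $z$ has two gates, it has valence at least $3$, so $z\notin Gx$.

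Subdivide until every edge has been cut, and then once more. The edges $e,e'$ leaving $z$ in the two directions now satisfy $f(e)=f(e')$, and they end at new vertices. Let $u:X\to X'$ be the equivariant fold of $e$ with $e'$ (see \cite{BF}), and write $f=v\circ u$. The stabilizers of $X'$ are infinite cyclic. No vertex of $X'$ has valence $1$, since $v$ has two gates at each vertex. So $X'$ is a tree, and $f'=u\circ v$ is optimal. The fold does not affect a neighbourhood of $x$, so $u(x)$ is redundant. Since $f'^{\,k-1}\circ u=u\circ f^{k-1}$, the map $f'^{\,k-1}$ is not locally injective at $u(x)$. This contradicts the choice of $k$.

Thus an optimal $f$ is a train track. Its usual transition matrix is irreducible, and by the third observation it is not a permutation matrix. So its Perron--Frobenius eigenvalue $\lambda$ exceeds $1$, and for a suitable metric $f$ stretches every edge by $\lambda$. If the matrix were not primitive, some power $f^p$ would preserve a proper forest containing an edge $e$. This forest would contain the arbitrarily long segments $f^{pn}(e)$, hence an infinite component. This contradicts Proposition \ref{prop:chain} for $\phi^p$.
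\end{proof}

\section{Legal segments and splittings}\label{sec:legal}

Fix a fully irreducible $\phi$ and a train track $f:T\to T$ given by Theorem \ref{th:tt}. We give $T$ the metric $d$ of covolume $1$ for which $f$ stretches edges uniformly by $\lambda$. Let $\varepsilon$ be the shortest edge length. Constants may now depend on $f$.

\subsection{The limit pseudo-metric}

A segment is \emph{legal} if all iterates of $f$ are injective on it. A \emph{tile of order $j$} is a segment $f^j(e)$, where $e$ is an edge. Tiles are legal, and translates of tiles are tiles.

Since $f$ is a quasi-isometry, there is $b_1$ such that $f([x,z])$ always lies in the $b_1$-neighbourhood of $[fx,fz]$. Put $b=b_1/(\lambda-1)$. By induction, $f^n([x,z])$ lies in the $\lambda^nb$-neighbourhood of $[f^nx,f^nz]$. As in \cite{GJLL}, consider the non-increasing limit
\[
 d_+(x,y)=\lim_{n\to\infty}\lambda^{-n}d(f^nx,f^ny).
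\]
This is a $G$-invariant pseudo-metric. It is at most $d$, it equals $d$ on legal segments, and $d_+(fx,fy)=\lambda d_+(x,y)$. If $x_0,\dots,x_q$ lie in this order on a segment, then
\begin{equation}\label{eq:add}
 d_+(x_0,x_q)\ge\sum_{i=1}^q d_+(x_{i-1},x_i)-2b(q-1).
\end{equation}
Indeed, for $q=2$ this follows from the bound on the backtracking of $f^n$, and the general case follows by induction.

Put $R=4b+1$, and call $d_+(x,y)$ the \emph{$d_+$-length} of $[x,y]$. From \eqref{eq:add} we get:
\begin{enumerate}[label=(L\arabic*)]
 \item The $d_+$-length of a subsegment of $[x,y]$ is at most $d_+(x,y)+4b$.
 \item If $[x,y]$ contains $q$ segments of $d_+$-length at least $R$ with disjoint interiors, then $d_+(x,y)\ge q$.
 \item If $[x,y]$ is a concatenation of at most $q$ legal segments, then so is $[fx,fy]$, and $d(x,y)\le d_+(x,y)+2bq$.
\end{enumerate}

\subsection{Unfoldings}

An \emph{unfolding} is a tree $Y$ with an equivariant map $\tau:Y\to T$ sending each edge to an edge or a vertex. A \emph{lift} of a segment, ray or line of $T$ is a geodesic of $Y$ which $\tau$ maps bijectively onto it. The map $\tau$ is proper. So by K\"onig's lemma, a ray has a lift as soon as its initial segments do, and the same holds for lifts avoiding a given orbit of edges.

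The next lemma is closely related to the finiteness of sequences of type II unfoldings, proved in \cite{Pwh}. We give a homological proof.

\begin{lem}\label{lem:finite}
For each $m$, there are finitely many unfoldings with at most $m$ orbits of edges, up to isomorphism over $T$.
\end{lem}
\begin{proof}
For a vertex or an edge $x$ of $Y$, put $i(x)=[G_{\tau(x)}:G_x]$. It suffices to bound these indices. Indeed there are then finitely many possibilities for the $G$-set of cells of $Y$ with its map to $T$, and for the endpoints of each edge. If $v$ is an endpoint of $e$, then
\begin{equation}\label{eq:ind}
 i(v)\,[G_v:G_e]=i(e)\,[G_{\tau(v)}:G_{\tau(e)}].
\end{equation}

Fix a prime $p$, with valuation $\omega$. Let $c_p$ be the largest valuation of a label of $T$, which is $0$ for almost all $p$. As $Y/G$ has at most $2m+1$ cells, there is $t\in[0,(2m+1)c_p]$ such that no $\omega(i(x))$ lies in $(t,t+c_p]$. Let $U$ be the set of cells of $Y/G$ with $\omega(i(x))>t$. We show that $U$ is empty. By \eqref{eq:ind}, $U$ contains all edges adjacent to its vertices. Also, if $e\in U$ has an endpoint $v\notin U$, then $p$ divides $[G_v:G_e]$.

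The Mayer--Vietoris sequence of the graph of groups identifies $H_2(G;\F_p)$ with the kernel of the map
\[
 \partial:\bigoplus_{e}G_e\otimes\F_p\to\bigoplus_{v}G_v\otimes\F_p ,
\]
whose coefficients are given by the labels, up to sign. This identification is natural, so $\tau$ is injective on $\ker\partial$. But $\tau$ kills the summands of the edges of $U$, and $\partial$ maps them into the summands of the vertices of $U$. Hence $U$ has at most as many edges as vertices.

If $G_v$ is a maximal elliptic subgroup then $i(v)=1$. So $U$ contains no vertex of a summit, and in particular no vertex of valence $1$. Counting half-edges, a non-empty $U$ must then contain all endpoints of its edges, and all its vertices must have valence $2$. Thus $U=Y/G$ is a circle without summit. Such a circle is a single ramp, contradicting Lemma \ref{lem:ramps}.
\end{proof}

\begin{lem}\label{lem:fill}
For each unfolding $Y$ there is $j_0$ such that every lift of a tile of order at least $j_0$ crosses all orbits of edges of $Y$.
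\end{lem}
\begin{proof}
Suppose that tiles of arbitrarily high order have lifts avoiding an orbit $Ge$. By primitivity, all tiles do. There are $g\in G$ and $p\geq1$ such that $F=gf^p$ maps an edge $e_0$ over itself, preserving its orientation. The union of the tiles $F^n(e_0)$ contains a ray, whose end is fixed by an automorphism in the class $\phi^p$. This ray has a lift avoiding $Ge$, so its end is carried by $S(Y,e)$. This contradicts Proposition \ref{prop:chain} for $\phi^p$.
\end{proof}

\begin{defi}
Let $S$ be a splitting. An \emph{$S$-line} is a line which crosses at most two edges of $S$. We always consider its realization in $T$.
\end{defi}

The image of an $S$-line under $\Phi$ is a $\phi S$-line.

\begin{lem}\label{lem:unfold}
Let $S$ be a splitting and let $m$ be at least the number of edges of $T/G$. There is an unfolding $Y$ with at most $m$ orbits of edges such that:
\begin{itemize}
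 \item each $S$-line is a union of at most five intervals which lift to $Y$;
 \item the axis of each loxodromic element which is elliptic in $S$ lifts to $Y$.
\end{itemize}
Moreover one of the following holds, and (B) holds if $m$ is large enough in terms of $S$.
\begin{enumerate}[label=(\Alph*)]
 \item $Y$ has exactly $m$ orbits of edges, and none is collapsed in $T$.
 \item Some orbit of edges of $Y$ is avoided by all those of the above lifts which have more than $m$ edges.
\end{enumerate}
\end{lem}
\begin{proof}
Replace each vertex of $S$ with non-elliptic stabilizer $A$ by a copy of $T_A$, and attach the edges of $S$ equivariantly at vertices fixed by their stabilizers. Map each copy of $T_A$ to $T$ by inclusion.

Suppose some vertex of $S$ has an elliptic stabilizer $K$. By Lemma \ref{lem:short} its neighbours do not, and $K$ permutes the adjacent edges transitively. Send this vertex to the fixed point of $K$ in $T$ which is closest to the image of the other endpoint of one of these edges.

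Finally map the edges of $S$ to geodesics, and subdivide them. This gives an unfolding $Y_S$. In $Y_S$, an $S$-line consists of at most three intervals in copies of subtrees $T_A$ and at most two edges of $S$. Each of these five parts is mapped injectively or collapsed, and their images cover the realization in $T$. The axes in the statement lie in the subtrees $T_A$. If $Y_S$ has at most $m$ orbits of edges, we take $Y=Y_S$. Then (B) holds, for any edge contained in an edge of $S$.

Otherwise, first collapse the edges of $S$ if they are sent to points. The resulting map to $T$ collapses no edge. It has at least two gates at each vertex, by the choice made for the vertices with elliptic stabilizer. Now repeatedly fold two adjacent edges with the same image. Having two gates persists, so the folded trees are minimal. Lifts push forward to lifts. Each fold either removes one orbit of edges or reduces one of the indices $[G_{\tau(e)}:G_e]$, so the process ends at $T$. We stop it when there are exactly $m$ orbits of edges.
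\end{proof}

\subsection{Ripe splittings}

\begin{defi}
A splitting $S$ is \emph{ripe} if some $S$-line contains a legal segment of length $R$.
\end{defi}

Let $\sigma$ be a legal segment of length $R$ in a line $\ell$, and let $\sigma'$ be obtained by removing length $b$ at both ends. Then $f^n(\sigma')\subset\Phi^n\ell$ for all $n$. Given $j$, the legal segment $f^{n-j}(\sigma')$ contains fifteen consecutive edges for all large $n$. When fifteen consecutive tiles are covered by five intervals, one interval contains three consecutive tiles. We record this as follows.
\begin{itemize}
 \item[(T)] For each $j$ there is $n_0$ with the following property. If $\phi S$ is ripe and $n\ge n_0$, there is a $\phi^nS$-line such that, in any cover of it by five intervals, one interval contains a legal segment made of three tiles of order $j$.
\end{itemize}

\begin{lem}\label{lem:ripe}
For each splitting $S$ there is an integer $n(S)$ such that $\phi^{n(S)}S$ is not ripe and $\phi^{n(S)+1}S$ is ripe.
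\end{lem}
\begin{proof}
Suppose that $\phi^{-n}S$ is ripe for arbitrarily large $n$. Take $Y$ for $S$ as in Lemma \ref{lem:unfold}(B). By (T), tiles of arbitrarily high order have lifts which avoid an orbit of edges of $Y$. This contradicts Lemma \ref{lem:fill}.

It remains to see that some $\phi^nS$ is ripe. Suppose not, and let $g$ be loxodromic and elliptic in $S$. If a fundamental domain of its axis in $T$ has $q$ edges, then a fundamental domain for $\Phi^n(g)$ is covered by $q$ legal segments, for all $n\ge0$. The axis of $\Phi^n(g)$ is a $\phi^nS$-line, so $\|\Phi^n(g)\|_T\le qR$.

Apply Lemma \ref{lem:unfold} to $\phi^nS$ with a fixed $m>qR/\varepsilon$. In case (A) as well as in case (B), the lift of the axis avoids an orbit of edges of $Y$. Let $\xi$ be the attracting end of $g$. By Lemma \ref{lem:finite}, there is a finite set of splittings such that each $\Phi^n\xi$, $n\geq0$, is carried by one of them. This contradicts Corollary \ref{cor:vdw}.
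\end{proof}

\begin{prop}\label{prop:expand}
There is $L$ with the following property. If $\phi S$ is ripe, every segment of length $L$ in an $S$-line has $d_+$-length greater than $3R$.
\end{prop}
\begin{proof}
Suppose not. There are splittings $S_i$ with $\phi S_i$ ripe, and $S_i$-lines $\ell_i$ containing longer and longer segments of $d_+$-length at most $3R$. Translate the midpoints of these segments into a compact set and pass to a subsequence. Then $\ell_i$ converges to a line $\ell$, on which $d_+$ is bounded by (L1). Let $\xi$ be an end of $\ell$.

Fix $m>rR/\varepsilon$, at least the number of edges of $T/G$. Let $\mathcal Y$ be the finite set of unfoldings with at most $m$ orbits of edges. Choose $j$ such that tiles of order $j$ have more than $m$ edges and satisfy Lemma \ref{lem:fill} for all members of $\mathcal Y$. Let $n_0$ be given by (T), and fix $n\ge n_0$. After passing to a subsequence, Lemma \ref{lem:unfold} gives the same $Y\in\mathcal Y$ for all the splittings $\phi^nS_i$.

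By (T), one of the lifts in that lemma contains a lift of a legal segment made of three tiles of order $j$. It crosses all orbits of edges, so we are in case (A). Some ramp $E$ of $Y/G$ has more than $R/\varepsilon$ edges. The lift of the middle tile crosses the top edge $e$ of $E$. By (R), the lift of the three tiles contains a lift of the whole of $E$. Hence every lift of $E$ is mapped to a legal segment of length at least $R$.

The lines $\Phi^n\ell_i$ converge to $\Phi^n\ell$, and each is a union of five intervals which lift to $Y$. Pass to a further subsequence, along which the endpoints of these intervals converge or go to infinity. We see that $\Phi^n\ell$ has a subray converging to $\Phi^n\xi$ whose initial segments all lift to $Y$. This subray therefore lifts to $Y$.

Since $\Phi^n\ell\subset f^n(\ell)$, the pseudo-metric $d_+$ is bounded on $\Phi^n\ell$. By (L2), after shortening the subray we may assume that it contains no legal segment of length $R$. Its lift then contains no lift of $E$. By (R), it crosses only finitely many lifts of $e$, so $\Phi^n\xi$ is carried by $S(Y,e)$.

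Thus for every $n\ge n_0$, the end $\Phi^n\xi$ is carried by a member of a fixed finite set of splittings. This contradicts Corollary \ref{cor:vdw}.
\end{proof}

\section{Construction of the projection}\label{sec:proj}

Call a segment of $T$ \emph{marked} if it has length $L$, contains no legal segment of length $R$, and has $d_+$-length greater than $3R$. The last condition makes marked segments grow under forward iteration. We first show that they also grow backwards. The argument is a variant of \cite[Lemma 2.9]{BFH97}.

\begin{lem}\label{lem:back}
Let $\rho_0(n)$ be the infimum of $d(x,y)$ over all $x,y$ such that $[f^nx,f^ny]$ is marked. Then $\rho_0(n)>0$, and $\rho_0(n)\to\infty$.
\end{lem}
\begin{proof}
Clearly $\rho_0(n)\ge L\lambda^{-n}$. Suppose that $d(x,y)\le M$ and that $[f^nx,f^ny]$ is marked. We bound $n$ in terms of $M$.

Write $x_i=f^ix$ and $y_i=f^iy$. The segment $[x,y]$ is a concatenation of at most $q=M/\varepsilon+2$ legal segments. For $i\le n$ we have $d_+(x_i,y_i)\le L$, so $d(x_i,y_i)\le L+2bq$ by (L3).

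Choose edges $e_i\ni x_i$ and $e_i'\ni y_i$ with $e_{i+1}\subset f(e_i)$ and $e'_{i+1}\subset f(e'_i)$. For $i\le n$, the pairs $(e_i,e_i')$ lie in a number of $G$-orbits which is bounded in terms of $M$. If $n$ exceeds this bound, there are $i<i'\le n$ and $g\in G$ such that $gf^{i'-i}$ maps $e_i$ over itself and $e_i'$ over itself. This map has fixed points $p\in e_i$ and $p'\in e_i'$. Then $d_+(p,p')=\lambda^{i'-i}d_+(p,p')$, so $d_+(p,p')=0$.

Put $P=f^{n-i}(p)$ and $P'=f^{n-i}(p')$. The segments $[x_n,P]$ and $[P',y_n]$ are legal, and $d_+(P,P')=0$. So $[x_n,y_n]$ is the union of two legal segments and a subsegment of $[P,P']$. The former are shorter than $R$, and the latter has $d_+$-length at most $4b$ by (L1). Hence $d_+(x_n,y_n)\le2R+4b<3R$, a contradiction.
\end{proof}

Put $T_k=T\cdot\phi^k$, so that $\|g\|_{T_k}=\|\Phi^k(g)\|_T$. A \emph{gauge} is a non-decreasing function $\rho:\N\to(0,\infty)$ which tends to infinity.

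\begin{defi}
A loxodromic element $g$ is \emph{$\rho$-centred at $n$} if $\|g\|_{T_k}\ge\rho(|k-n|)\,\|g\|_{T_n}$ for all $k\in\Z$.
\end{defi}

If $g$ is $\rho$-centred at both $n$ and $n'$, then $\rho(|n-n'|)\le1$, so $|n-n'|$ is bounded. Conversely, suppose $g$ is $\rho$-centred at $n$ and $|n-n'|\le a$. Then the ratio of $\|g\|_{T_n}$ and $\|g\|_{T_{n'}}$ is bounded in terms of $a$. So $g$ is centred at $n'$, for a gauge which depends only on $\rho$ and $a$.

\begin{prop}\label{prop:key}
There is a gauge $\rho$ such that for every splitting $S$, every loxodromic $g$ with $\|g\|_{T_{n(S)}}\ge2L\|g\|_S$ is $\rho$-centred at $n(S)$.
\end{prop}
\begin{proof}
Applying $\Phi^{n(S)}$ to $S$ and $g$, we may assume $n(S)=0$. Then $S$ is not ripe and $\phi S$ is. By Proposition \ref{prop:expand}, every segment of length $L$ in an $S$-line is marked.

We first cover the axis of $g$ in $T$ by $S$-lines. If $g$ is elliptic in $S$, its axis is an $S$-line. Otherwise, let $(z_i)_{i\in\Z}$ be the successive vertices with non-elliptic stabilizer on the axis of $g$ in $S$. Consecutive ones are at distance at most $2$. Choose, $\langle g\rangle$-equivariantly, an end $\xi_i$ carried by $G_{z_i}$. The lines $(\xi_i,\xi_{i+1})$ are $S$-lines, and they form at most $\|g\|_S$ orbits under $\langle g\rangle$. Consecutive ones overlap in $T$. Their union is thus connected and $g$-invariant, so it contains the axis.

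Fix $x$ on the axis. In both cases $[x,g^jx]$ is covered by at most $j\|g\|_S+O(1)$ of these lines, where $O(1)$ is independent of $j$. It therefore contains $q_j$ marked segments with disjoint interiors, where
\[
 q_j\ge\frac{j\|g\|_T}{L}-j\|g\|_S-O(1)\ge\frac{j\|g\|_T}{2L}-O(1).
\]

Let $n\ge0$. By (L2), we have $d(f^nx,\Phi^n(g)^jf^nx)\ge\lambda^nd_+(x,g^jx)\ge\lambda^nq_j$. Dividing by $j$ and letting $j\to\infty$ gives
\[
 \|g\|_{T_n}\ge\frac{\lambda^n}{2L}\,\|g\|_T .
\]

The image under $f^n$ of the oriented axis of $\Phi^{-n}(g)$ is a path which covers the axis of $g$. For $y$ on the axis of $g$, let $s(y)$ be the first point of the axis of $\Phi^{-n}(g)$ which is sent to $y$. The map $s$ is increasing, and $s(gy)=\Phi^{-n}(g)s(y)$. The marked segments $[y,y']\subset[x,g^jx]$ give segments $[s(y),s(y')]$ with disjoint interiors, each of length at least $\rho_0(n)$. They lie in a segment of length $j\|\Phi^{-n}(g)\|_T$. Hence
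\[
 \|g\|_{T_{-n}}\ge\frac{\rho_0(n)}{2L}\,\|g\|_T .
\]
By Lemma \ref{lem:back}, we may take $\rho(n)=\inf_{k\ge n}\min\{\lambda^k,\rho_0(k)\}/2L$.
\end{proof}

For each $X\in\D$, choose an edge $e_X$ and put $n(X)=n(S(X,e_X))$. We will see that $T_{n(X)}$ is coarsely the closest point projection of $X$.

\begin{prop}\label{prop:proj}
There are a constant $C$ and a gauge $\rho_1$ such that the following hold for all $X\in\D$, with $n=n(X)$.
\begin{enumerate}[label=(\roman*)]
 \item Every loxodromic $g$ either satisfies $\|g\|_{T_n}\le C\|g\|_X$ or is $\rho_1$-centred at $n$.
 \item Some loxodromic $g_X$ is $\rho_1$-centred at $n$ and satisfies $\log\big(\|g_X\|_{T_n}/\|g_X\|_X\big)\ge \dL(X,T_n)-C$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $g_0$ be given by Lemma \ref{lem:short} for the edge $e_X$. By Proposition \ref{prop:key}, it is $\rho$-centred at $n$. Let $e$ be any edge of $X$ and put $n'=n(S(X,e))$. If $\|g_0\|_{T_{n'}}\ge4L$, then $g_0$ is also $\rho$-centred at $n'$. Otherwise $\rho(|n-n'|)\le4L/\varepsilon$. In both cases $|n-n'|$ is bounded independently of $X$ and $e$.

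For any $g$, the length $\|g\|_X$ is the sum of the $\|g\|_{S(X,e)}$ over the edges $e$ of $X/G$, weighted by their lengths. The total length is $1$, so $\|g\|_{S(X,e)}\le\|g\|_X$ for some $e$. Apply Proposition \ref{prop:key} to this splitting, and move from $n'$ to $n$. This gives (i), with a constant $C_1$ and a gauge $\rho_1\le\rho$.

For (ii), take $g$ with $\log(\|g\|_{T_n}/\|g\|_X)\ge \dL(X,T_n)-1$. If it is $\rho_1$-centred at $n$, put $g_X=g$. Otherwise $\dL(X,T_n)\le\log C_1+1$ by (i). In that case $g_X=g_0$ is suitable, because $\|g_0\|_{T_n}/\|g_0\|_X\ge\varepsilon/2$.
\end{proof}

\section{Contraction}\label{sec:contr}

\begin{theo}\label{th:contr}
Let $\phi$ be fully irreducible. Let $\L\subset\D$ be at finite Hausdorff distance from an orbit of $\langle\phi\rangle$, for the symmetrized distance $\dL(X,Y)+\dL(Y,X)$. Then $\L$ is strongly contracting.
\end{theo}
\begin{proof}
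All orbits are at finite Hausdorff distance from each other. So $\L$ is at some finite Hausdorff distance from $\{T_k\}$. Let $\delta$ exceed this distance. Evaluating lengths on $g_X$ gives
\[
 \dL(X,T_k)\ge \dL(X,T_{n(X)})+\log\rho_1(|k-n(X)|)-C
\]
for all $X$ and $k$. If $Z\in\pi_\L(X)$ and $T_k$ is $\delta$-close to $Z$, then $\dL(X,T_k)\le \dL(X,T_{n(X)})+2\delta+1$. So $|k-n(X)|$ is bounded, and $\pi_\L(X)$ lies at uniformly bounded symmetrized distance from $T_{n(X)}$.

Let $X$ belong to an outward ball centred at $Y$ and disjoint from $\L$. Put $n=n(X)$ and $m=n(Y)$. It remains to bound $|n-m|$. We have
\begin{equation}\label{eq:ball}
 \dL(Y,X)<\dL(Y,\L)\le \dL(Y,T_m)+\delta .
\end{equation}
The element $g=g_Y$ is $\rho_1$-centred at $m$. If it is also $\rho_1$-centred at $n$, we are done. Otherwise Proposition \ref{prop:proj}(i) for $X$ gives
\[
 C\|g\|_X\ge\|g\|_{T_n}\ge\rho_1(|n-m|)\,\|g\|_{T_m}.
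\]
Divide by $\|g\|_Y$ and use Proposition \ref{prop:proj}(ii) for $Y$. We obtain
\[
 \dL(Y,X)\ge \dL(Y,T_m)+\log\rho_1(|n-m|)-C-\log C .
\]
Comparing with \eqref{eq:ball} bounds $|n-m|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i)$\Rightarrow$(ii). Let $f:T\to T$ be given by Theorem \ref{th:tt}. A long tile contains two equally oriented translates of an edge, so some loxodromic element has a legal axis. Hence $\dL(T,T\cdot\phi^n)=n\log\lambda$ for $n\ge0$. The translates of a geodesic from $T$ to $T\cdot\phi$ therefore concatenate to an axis.

Let $\gamma$ be any geodesic with $\gamma(n)=\gamma(0)\cdot\phi^n$ for all $n\in\Z$. For $t\in[n,n+1]$, both $\dL(\gamma(n),\gamma(t))$ and $\dL(\gamma(t),\gamma(n))$ are at most $\dL(\gamma(0),\gamma(1))+\dL(\gamma(1),\gamma(0))$. So Theorem \ref{th:contr} applies to $\gamma$. This covers all axes, including those considered in \cite{Pcontr}.

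\medskip

(ii)$\Rightarrow$(iii) is immediate.

\medskip

(iii)$\Rightarrow$(i). Let $\L$ be an axis of $\phi$. Suppose that an automorphism $\Psi$ in the class $\phi^p$, $p\ge1$, preserves a proper cyclic factor $A$. We show that $\L$ is not strongly contracting.

Choose a tree $X$ in which $A$ is the stabilizer of a component of a proper forest, and put $F=G\cdot X_A$. For each vertex $v\in X_A$, the group $\Psi(G_v)$ is an elliptic subgroup of $A$, so it fixes a vertex of $X_A$. Hence there is a $\Psi$-equivariant map $u:X\to X$ with $u(F)\subset F$.

For $0<\eta\le1$, define $X_\eta\in\D$ by giving length $\eta$ to the edges of $F$ and length $1$ to the others, and then normalizing. The map $u$ is $C$-Lipschitz on $X_\eta$, with $C$ independent of $\eta$. Therefore
\[
 \dL(X_\eta,X_\eta\cdot\phi^{pk})\le k\log C\qquad\text{for all }k\ge0 .
\]
A fixed loxodromic element of $A$ has length $O(\eta)$ in $X_\eta$. Its length on $\L$ is bounded below, since $\L$ is at finite Hausdorff distance from an orbit. So $\dL(X_\eta,\L)\to\infty$ as $\eta\to0$.

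Given $k$, we can thus choose $\eta$ so that an outward ball centred at $X_\eta$ misses $\L$ and contains $X_\eta\cdot\phi^{pk}$. If $Z\in\pi_\L(X_\eta)$, the projection of this ball contains $Z$ and $Z\cdot\phi^{pk}$. These points lie on the axis, so their distance tends to infinity with $k$, independently of $Z$.
\end{proof}

\end{document}
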